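\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[centering,totalwidth=410pt,totalheight=620pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}

\newcommand{\oc}{\mathord{!}}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\mathsf d}
\newcommand{\ee}{\mathsf e}
\newcommand{\uu}{\mathsf u}
\newcommand{\ve}{\varepsilon}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bM}{\mathbf M}
\newcommand{\Q}{\mathbb Q}
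\DeclareMathOperator{\Sym}{Sym}

\title{Free differential modalities without algebraic freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garner and Lemay showed that (monoidal) coalgebra modalities have free
completions to (monoidal) differential modalities, provided that the base
category has finite biproducts and algebraically-free commutative monoids.
The second hypothesis excludes the opposite of the category of vector
spaces, which is the setting for polynomial and smooth differentiation.

We prove the non-monoidal theorem assuming only free commuting actions and
biproducts up to retract. Given free commuting actions and one monoidal
coalgebra modality, we show that the second assumption is necessary, and that
the completion preserves monoidality exactly when algebraically-free
commutative monoids exist. A different construction then gives the monoidal
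theorem on the opposite of any locally presentable category with accessible
tensor product, and so on the opposite of the category of modules over any
commutative rig. Finally, we show that both theorems become false if
``algebraically-free'' is simply replaced by ``free''.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The exponential $\oc$ of linear logic~\cite{Girard} lets us treat a non-linear
map from $X$ to $Y$ as a linear map $\oc X\to Y$. In many models such maps can
be differentiated, a fact which underlies the differential
$\lambda$-calculus~\cite{ER} and the theory of differential
categories~\cite{BCS06,BCLS}. In that theory one starts from a
\emph{coalgebra modality}, which is a comonad $\oc$ on a $k$-linear symmetric
monoidal category $\C$ whose values are cocommutative comonoids. It becomes a
\emph{differential modality} when it is given maps
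$\dd\colon\oc X\otimes X\to\oc X$ obeying the rules of calculus. The modalities
which model linear logic are the \emph{monoidal} ones. There are thus two
forgetful functors
\begin{align}
 \cat{DiffMod}(\C)&\longrightarrow\cat{CoalgMod}(\C),\label{eq:U}\\
 \cat{MonDiffMod}(\C)&\longrightarrow\cat{MonCoalgMod}(\C).\label{eq:Um}
\end{align}

The main theorems of Garner and Lemay~\cite{GL} say that both functors have
left adjoints when $\C$ has finite biproducts and \emph{algebraically-free}
commutative monoids $SX$. This means that $SX$ is a free commutative monoid
whose modules are the same as \emph{commuting $X$-actions}: maps
$A\otimes X\to A$ whose second iterate is symmetric in the two copies of $X$.
Both adjoints are then given by $\oc^\partial X=\oc X\otimes SX$.

This covers every cocomplete monoidal closed $\C$. However, as noted
in~\cite[\S3.4]{GL}, it does not cover the opposite of the category of vector
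spaces. That is where the symmetric algebra modality and the $C^\infty$-ring
modality~\cite{CLL} are defined. The purpose of this paper is to reach such
categories, and to find out what each of the two hypotheses is needed for.

Say that $\C$ has \emph{free commuting actions} if, for each $X$, every object
generates a free commuting $X$-action. We ask for no compatibility between these
free actions and the tensor product. Say that $\C$ has \emph{biproducts up to
retract} if its idempotent completion has finite biproducts. Our first result
(Theorem~\ref{thm:free}) weakens both hypotheses of~\cite{GL}.

\begin{Thm*}
If $\C$ has free commuting actions and biproducts up to retract,
then~\eqref{eq:U} has a left adjoint. It sends $\oc$ to a modality whose value
at $X$ is the free commuting $X$-action on $\oc X$.
\end{Thm*}

This applies whenever $\C$ or $\C^\op$ is locally presentable with accessible
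tensor product. Our second result (Theorem~\ref{thm:iff}) identifies the roles of the
original hypotheses.

\begin{Thm*}
Let $\C$ have free commuting actions and at least one monoidal coalgebra
modality. Then~\eqref{eq:U} has a left adjoint if and only if $\C$ has
biproducts up to retract. This left adjoint preserves monoidality if and only
if $\C$ has algebraically-free commutative monoids.
\end{Thm*}

So without algebraic freeness, a left adjoint to~\eqref{eq:Um} cannot be obtained
by restricting the one for~\eqref{eq:U}. Our third result
(Theorem~\ref{thm:mon}) obtains it in another way.

\begin{Thm*}
If $\C^\op$ is locally presentable with accessible tensor product, then
$\cat{MonDiffMod}(\C)$ is reflective in $\cat{DiffMod}(\C)$. In particular,
\eqref{eq:Um} has a left adjoint, and $\C$ has an initial monoidal differential
modality.
\end{Thm*}

For vector spaces over an infinite field we compute both adjoints. In
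characteristic zero, for instance, they replace the polynomial algebra $k[x]$
by $k[x][[t]]$ and by $k[x,t]$ respectively.

The simplest statement one might hope for is that free commutative monoids
always suffice. Garner and Lemay remark that their construction needs more
than this, which leaves open whether the adjoints exist anyway. Our last result
(Propositions~\ref{prop:count} and~\ref{prop:stone}) is that they need not.

\begin{Thm*}
For each of~\eqref{eq:U} and~\eqref{eq:Um}, there is a category $\C$ with
finite biproducts and free commutative monoids for which that functor has no
left adjoint. For~\eqref{eq:Um}, one can take $\C$ to have free commuting
actions as well.
\end{Thm*}

We do not characterise all the categories for which the adjoints exist. In
particular, we do not claim that free commuting actions are necessary. We
also leave open the case of~\eqref{eq:Um} where $\C$ itself is locally
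presentable, with a tensor product which is accessible but not closed.

Our debt to~\cite{GL} is largest in the first theorem. The method of reading
the differential axioms as statements about maps of actions is theirs, as is
Lemma~\ref{lem:lift}. What we add there is that the method needs neither the
formula $\oc X\otimes SX$ nor actual biproducts. The resulting modality is
analogous to the Fa\`a di Bruno construction of Cockett and Seely~\cite{CS}. The
third theorem uses Kelly's algebraic colimits of monads~\cite{Kelly} and the
theory of accessible categories~\cite{AR}. The finiteness phenomenon behind our
calculation for vector spaces is akin to Carlson's theorem that plethories over
a field of characteristic zero are linear~\cite{Carlson}. For an earlier
non-existence result for differential modalities, by different means,
see~\cite{FHilb}.

The paper is arranged as follows. Section~\ref{sec:mod} recalls the modalities,
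and Section~\ref{sec:act} collects what we need about commuting actions.
Sections~\ref{sec:free}, \ref{sec:iff} and~\ref{sec:mon} prove the first three
theorems in turn. Section~\ref{sec:ex} contains the calculation for vector
spaces and the counterexamples.

\section{Modalities and their axioms}\label{sec:mod}

Throughout, $k$ is a commutative rig and $(\C,\otimes,I)$ is a locally small
$k$-linear symmetric monoidal category. Thus its hom-sets are $k$-modules, and
composition and $\otimes$ are bilinear. We suppress associativity and unit
constraints. Categories of modalities are formed in a larger universe.

We often write morphisms using variables. An equation in which each variable
occurs once in each summand abbreviates an equation between morphisms of $\C$,
with symmetries inserted as required. Comultiplications are written in
Sweedler's notation $\Delta(p)=p_1\otimes p_2$, with $p_1\otimes p_2\otimes p_3$
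for the iterate.

\subsection{Coalgebra modalities}

\begin{Defn}
A \emph{coalgebra modality} is a comonad $(\oc,\ve,\delta)$ on $\C$ together
with natural cocommutative comonoid structures $(\oc X,\Delta,\ee)$ for which
each $\delta_X$ is a comonoid map. A \emph{morphism} is a comonad morphism
whose components are comonoid maps. A \emph{monoidal} coalgebra modality has in
addition a symmetric monoidal comonad structure $m_I\colon I\to\oc I$,
$m\colon\oc X\otimes\oc Y\to\oc(X\otimes Y)$, such that $m_I$ and $m$ are
comonoid maps and $\ee$ and $\Delta$ are maps of $\oc$-coalgebras.
\end{Defn}

We use the following known facts. Parts (i) and (ii) are in~\cite[\S2.1]{GL}.
For (iii) and (iv) see~\cite[Theorem~3.1.6]{BCS15}, \cite[Theorem~1]{BCLS}
and~\cite[\S2.2]{GL}. Part (v) is due to Benton~\cite{Benton}.

\begin{Prop}\label{prop:known}
\begin{enumerate}[(i)]
\item Coalgebra modality structures on a comonad $\oc$ correspond to functors
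$K\colon\cat{Coalg}(\oc)\to\cat{Comon}(\C)$ over $\C$, where $\cat{Comon}(\C)$
is the category of cocommutative comonoids. Morphisms $\oc\to\oc'$ correspond to
functors $\cat{Coalg}(\oc)\to\cat{Coalg}(\oc')$ over $\cat{Comon}(\C)$.
\item A coalgebra modality is monoidal in at most one way. It is so precisely
when $\cat{Coalg}(\oc)$ has finite products which $K$ preserves and reflects.
Every morphism between monoidal coalgebra modalities preserves $m_I$ and $m$.
\item If $\C$ has finite biproducts, then $\oc$ is monoidal precisely when the
\emph{Seely maps} $\ee\colon\oc0\to I$ and
$(\oc\pi_0\otimes\oc\pi_1)\Delta\colon\oc(X\oplus Y)\to\oc X\otimes\oc Y$ are
invertible.
\item In general, $\oc$ is monoidal precisely when there are natural maps
$\uu\colon I\to\oc X$ and $\nabla\colon\oc X\otimes\oc X\to\oc X$ making each
$\oc X$ a bicommutative bialgebra, with
\[
 \ve\uu=0,\qquad \ve\nabla=\ve\otimes\ee+\ee\otimes\ve,\qquad
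 \oc0=\uu\ee,\qquad \oc(f+g)=\nabla(\oc f\otimes\oc g)\Delta
\]
for zero maps $0$ and parallel maps $f,g$. In that case $\uu$ and $\nabla$ are
the unique $\oc$-coalgebra maps satisfying the first two equations. They are
therefore preserved by morphisms of monoidal coalgebra modalities.
\item If a strong symmetric monoidal functor from a cartesian monoidal category
to $\C$ has a right adjoint, then the induced comonad on $\C$ is a monoidal
coalgebra modality.
\end{enumerate}
\end{Prop}

\subsection{Differential modalities}

\begin{Defn}
A \emph{differential modality} is a coalgebra modality with natural maps
$\dd\colon\oc X\otimes X\to\oc X$, written $p\otimes x\mapsto p\cdot x$, which
satisfy:
\begin{align*}
 \ee(p\cdot x)&=0 &&\text{(constant rule)}\\
 \Delta(p\cdot x)&=(p_1\cdot x)\otimes p_2+p_1\otimes(p_2\cdot x)
   &&\text{(product rule)}\\
 \ve(p\cdot x)&=\ee(p)\,x &&\text{(linear rule)}\\
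 \delta(p\cdot x)&=\delta(p_1)\cdot(p_2\cdot x) &&\text{(chain rule)}\\
 (p\cdot x)\cdot y&=(p\cdot y)\cdot x &&\text{(interchange rule).}
\end{align*}
Morphisms must also commute with $\dd$. A differential modality is
\emph{monoidal} if its underlying coalgebra modality is.
\end{Defn}

By Proposition~\ref{prop:known}(ii), the categories in~\eqref{eq:Um} are full
subcategories of those in~\eqref{eq:U}. For a monoidal differential modality,
the \emph{codereliction} $\eta=\dd(\uu\otimes X)\colon X\to\oc X$ satisfies
\begin{equation}\label{eq:coder}
 \ve\eta=1,\qquad \dd=\nabla(1\otimes\eta),\qquad
 m(\eta\otimes1)=\eta(1\otimes\ve);
\end{equation}
see~\cite[Theorem~4]{BCLS} and~\cite[\S2.3]{GL}. Writing $pq$ for
$\nabla(p\otimes q)$, the middle equation gives
\begin{equation}\label{eq:nabla}
 (p\cdot x)\,q=(pq)\cdot x=p\,(q\cdot x).
\end{equation}

\section{Free commuting actions}\label{sec:act}

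\subsection{The definition}

\begin{Defn}
A \emph{commuting $X$-action} is an object $A$ with a map $A\otimes X\to A$,
written $a\otimes x\mapsto a\cdot x$, such that
$(a\cdot x)\cdot y=(a\cdot y)\cdot x$. An \emph{action map} is a morphism $g$
with $g(a\cdot x)=g(a)\cdot x$. We say that $\C$ \emph{has free commuting
actions} if, for every $X$, the forgetful functor from commuting $X$-actions to
$\C$ has a left adjoint $F_X$.
\end{Defn}

A commuting $Y$-action $B$ restricts along $f\colon X\to Y$ to a commuting
$X$-action $f^*B$. Two commuting $X$-actions have a tensor product
$A\boxtimes B$, which is $A\otimes B$ with the action
\[
 (a\otimes b)\cdot x=(a\cdot x)\otimes b+a\otimes(b\cdot x).
\]
This lifts the symmetric monoidal structure of $\C$, the unit being $I$ with
the zero action, and it commutes with restriction. If $A$ is an action and $C$
is a mere object, we let $X$ act on $A\otimes C$ and $C\otimes A$ through $A$
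alone.

By~\cite[\S\S3.1--3.2]{GL}, $\C$ has \emph{algebraically-free commutative
monoids} if and only if for each $X$ there is a commuting $X$-action $SX$ and a
map $\uu^S\colon I\to SX$ such that, for every $A$, the map $A\otimes\uu^S$
exhibits $A\otimes SX$ as the free commuting $X$-action on $A$. In that case
$SX$ is a commutative monoid with unit $\uu^S$, naturally in $X$, and its
multiplication satisfies~\eqref{eq:nabla}. In particular, such a $\C$ has free
commuting actions.

\subsection{Existence}

We need three facts about accessible categories.
\begin{enumerate}[(P1)]
\item Inserters of accessible functors, and equifiers of sets of pairs of
natural transformations between accessible functors, are accessible, and so are
their projection functors~\cite[2.72, 2.76]{AR}.
\item An accessible category which is complete or cocomplete is locally
presentable~\cite[2.47]{AR}.
\item A limit-preserving accessible functor between locally presentable
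categories has a left adjoint~\cite[1.66]{AR}. If $\mathcal K$ is locally
presentable, then by the special adjoint functor theorem every
limit-preserving functor $\mathcal K^\op\to\cat{Set}$ is representable. So
every colimit-preserving functor from $\mathcal K$ to a locally small category
has a right adjoint.
\end{enumerate}
A tensor product is \emph{accessible} if, for some regular cardinal $\lambda$,
it preserves $\lambda$-filtered colimits in each variable. This is automatic in
a closed category. The following argument is standard (see~\cite{Porst} for
monoids and comonoids), and does not use linearity.

\begin{Prop}\label{prop:exist}
Let $\mathcal K$ be symmetric monoidal. If $\mathcal K$ or $\mathcal K^\op$ is
locally presentable with accessible tensor product, then $\mathcal K$ has free
commuting actions and free commutative monoids.
\end{Prop}

\begin{proof}
In the first case, the categories of commuting $X$-actions and of commutative
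monoids are built from $\mathcal K$ by inserters and equifiers, so are
accessible. Their forgetful functors create limits, so have left adjoints by
(P2) and (P3). In the second case, the categories of commuting coactions and of
cocommutative comonoids in $\mathcal K^\op$ are accessible for the same reason.
Their forgetful functors create colimits, so have right adjoints.
\end{proof}

\subsection{Biproducts up to retract}

\begin{Defn}
A \emph{biproduct up to retract} of $X$ and $Y$ is an object $Z$ with maps
$\iota_0\colon X\to Z$, $\iota_1\colon Y\to Z$, $\pi_0\colon Z\to X$ and
$\pi_1\colon Z\to Y$, such that $\pi_i\iota_j$ is the identity for $i=j$ and is
zero for $i\ne j$.
\end{Defn}

Splitting the idempotent $\iota_0\pi_0+\iota_1\pi_1$ gives a biproduct. So all
pairs have biproducts up to retract just when the idempotent completion of $\C$
has finite biproducts.

\begin{Lemma}\label{lem:nec}
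If some monoidal coalgebra modality on $\C$ has a morphism $\psi$ to a
differential modality $E$, then $\C$ has biproducts up to retract.
\end{Lemma}

\begin{proof}
For each $X$, put $\iota_0=\psi\uu\colon I\to EX$ and
$\iota_1=\dd(\iota_0\otimes X)$, and put $\pi_0=\ee$ and $\pi_1=\ve$. We have
$\pi_0\iota_0=1$ and $\pi_1\iota_0=0$ because $\psi$ preserves $\ee$ and $\ve$.
The constant and linear rules give $\pi_0\iota_1=0$ and $\pi_1\iota_1=1$. So
$EX$ is a biproduct up to retract of $I$ and $X$. For $X$ and $Y$, use
$EX\otimes EY$ with the maps $\iota_1\otimes\iota_0$, $\iota_0\otimes\iota_1$,
$\pi_1\otimes\pi_0$ and $\pi_0\otimes\pi_1$.
\end{proof}

\subsection{Lifting to actions}

Call an endofunctor $D$ of $\C$ \emph{predifferential} if it has natural maps
$\dd$, $\Delta$, $\ee$ and $\ve$, typed as above, which make each $DX$ a
cocommutative comonoid and satisfy the constant, product, linear and interchange
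rules. The next lemma is taken from~\cite[\S\S4--5]{GL}. We include a short proof.

\begin{Lemma}\label{lem:lift}
Let $D$ be predifferential and let $A$ be a commuting $X$-action. Then
\[
 p*x=p_1\cdot(\ve(p_2)\cdot x)
\]
defines a commuting $X$-action $\tilde DA$ on $DA$, with the following
properties.
\begin{enumerate}[(i)]
\item If $g$ is an action map then so is $Dg$, and $\tilde D$ commutes with
restriction. If $\varphi\colon D\to D'$ is natural and commutes with $\dd$,
$\Delta$ and $\ve$, then $\varphi_A\colon\tilde DA\to\tilde D'A$ is an action
map.
\item The maps $\ee\colon\tilde DA\to I$,
$\Delta\colon\tilde DA\to\tilde DA\boxtimes\tilde DA$ and
$\ve\colon\tilde DA\to A$ are action maps.
\item Let $\delta\colon D\to DD$ be a natural family of comonoid maps with
$\ve_{DX}\delta_X=1$. The chain rule holds if and only if each
$\delta_X\colon DX\to\tilde D(DX)$ is a map of $X$-actions. In that case
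$\delta_A\colon\tilde DA\to\tilde D\tilde DA$ is also an action map.
\end{enumerate}
\end{Lemma}

\begin{proof}
By the product and linear rules, for $a$ of type $A$ we have
\[
 (p\cdot a)*x=(p_1\cdot a)\cdot(\ve(p_2)\cdot x)+p\cdot(a\cdot x).
\]
It follows that
\[
 (p*x)*y=\bigl(p_1\cdot(\ve(p_3)\cdot x)\bigr)\cdot(\ve(p_2)\cdot y)
   +p_1\cdot\bigl((\ve(p_2)\cdot x)\cdot y\bigr).
\]
The first summand is symmetric in $x$ and $y$ by interchange and
cocommutativity. The second is symmetric because the action on $A$ commutes.

Part (i) is immediate from the formula and naturality. In (ii), the constant
rule gives $\ee(p*x)=0$, and the linear rule gives $\ve(p*x)=\ve(p)\cdot x$. The
product rule gives
\[
 \Delta(p*x)=\bigl(p_1\cdot(\ve(p_3)\cdot x)\bigr)\otimes p_2
   +p_1\otimes\bigl(p_2\cdot(\ve(p_3)\cdot x)\bigr),
\]
which by cocommutativity is $(p_1*x)\otimes p_2+p_1\otimes(p_2*x)$.

In (iii), the hypotheses give
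$\delta(p)_1\otimes\ve(\delta(p)_2)=\delta(p_1)\otimes p_2$. So in $\tilde D(DX)$
we have $\delta(p)*x=\delta(p_1)\cdot(p_2\cdot x)$, which proves the first
claim. Given the chain rule, we have in $\tilde D\tilde DA$ that
\[
 \delta(p)*x=\delta(p_1)\cdot\bigl(p_2\cdot(\ve(p_3)\cdot x)\bigr)
 =\delta\bigl(p_1\cdot(\ve(p_2)\cdot x)\bigr)=\delta(p*x).\qedhere
\]
\end{proof}

\section{The free differential modality}\label{sec:free}

In this section $\C$ has biproducts up to retract and $\oc$ is a coalgebra
modality. We assume that, for each $X$, there is a free commuting $X$-action
$(DX,\dd)$ on $\oc X$, with unit $\zeta\colon\oc X\to DX$.

Each structure map of $D$ will be defined so that $\zeta$ commutes with it, and
will be denoted by the same letter as for $\oc$. Consequently any coalgebra
modality axiom or naturality equation for $D$ holds after precomposition with
$\zeta$, where it reduces to the same equation for $\oc$. By freeness, \emph{to
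prove such an equation it is enough to show that both sides are action maps
into the same commuting action}.

\subsection{The endofunctor and the comonoid structure}

For $f\colon X\to Y$, let $Df\colon DX\to f^*DY$ be the action map with
$Df\circ\zeta=\zeta\circ\oc f$. By uniqueness $D$ is a functor, and by
construction $\zeta$ and $\dd$ are natural. The interchange rule holds because
the action on $DX$ commutes.

Let $\ee\colon DX\to I$ and $\Delta\colon DX\to DX\boxtimes DX$ be the action
maps with $\ee\zeta=\ee$ and $\Delta\zeta=(\zeta\otimes\zeta)\Delta$. That they
are action maps is the content of the constant and product rules. Their
naturality equations compare action maps into $I$ and $f^*(DY\boxtimes DY)$.
The cocommutative comonoid axioms compare action maps into $\boxtimes$-powers of
$DX$. So all of these hold.

\subsection{The counit}

Choose a biproduct up to retract $B_X$ of $I$ and $X$, and give it the action
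$b\cdot x=\pi_0(b)\,\iota_1(x)$. This commutes, since its second iterate is
zero. Let $h\colon DX\to B_X$ be the action map with
$h\zeta=\iota_0\ee+\iota_1\ve$, and define $\ve=\pi_1h\colon DX\to X$. Then
$\ve\zeta=\ve$. Since $\pi_0\colon B_X\to I$ is an action map, we have
$\pi_0h=\ee$. Hence $\ve(p\cdot x)=\pi_1(h(p)\cdot x)=\ee(p)\,x$, which is the
linear rule.

\begin{Lemma}\label{lem:counit}
Let $f\colon X\to Y$. A map $g\colon DX\to Y$ satisfying
$g(p\cdot x)=\ee(p)f(x)$ is determined by $g\zeta$.
\end{Lemma}

\begin{proof}
The map $\iota_0\ee+\iota_1g\colon DX\to f^*B_Y$ is an action map, so is
determined by its composite with $\zeta$. Composing it with $\pi_1$ recovers $g$.
\end{proof}

Applying the lemma to $f\circ\ve$ and $\ve\circ Df$ shows that $\ve$ is natural.
So $D$ is predifferential.

\subsection{The comultiplication}

Using Lemma~\ref{lem:lift}, let $\delta_X\colon DX\to\tilde D(DX)$ be the action
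map with $\delta\zeta=\zeta_{DX}\circ\oc\zeta_X\circ\delta$.

\begin{Prop}
These data make $D$ a differential modality, and make $\zeta\colon\oc\to D$ a
morphism of coalgebra modalities.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:lift}(i), both $DDf\circ\delta$ and $\delta\circ Df$ are action
maps into $f^*\tilde D(DY)$. So $\delta$ is natural. By
Lemma~\ref{lem:lift}(ii), the equations
\[
 \ee\delta=\ee,\qquad \Delta\delta=(\delta\otimes\delta)\Delta,\qquad
 \ve_{DX}\delta=1
\]
compare action maps, so they hold. Lemma~\ref{lem:lift}(iii) now gives the chain
rule.

Put $c=D\ve\circ\delta$. The chain rule, naturality of $\dd$ and the linear rule
give
\[
 c(p\cdot x)=c(p_1)\cdot\ve(p_2\cdot x)=c(p)\cdot x.
\]
So $c$ is an action map, and hence $c=1$. Finally, $D\delta\circ\delta$ and
$\delta_{DX}\circ\delta$ are action maps into $\tilde D\tilde D(DX)$, by parts
(i) and (iii) of Lemma~\ref{lem:lift} respectively. So they are equal. The claim
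about $\zeta$ holds by construction.
\end{proof}

\subsection{Freeness}

\begin{Thm}\label{thm:free}
Let $\C$ have biproducts up to retract. Let $\oc$ be a coalgebra modality such
that each $\oc X$ generates a free commuting $X$-action. Then
$\zeta\colon\oc\to D$ exhibits $\oc^\partial:=D$ as the free differential
modality on $\oc$. In particular, if $\C$ has free commuting actions,
then~\eqref{eq:U} has a left adjoint.
\end{Thm}

\begin{proof}
Let $\psi\colon\oc\to E$ be a morphism of coalgebra modalities, with $E$
differential. The components of any differential morphism $\psi^\sharp$ with
$\psi^\sharp\zeta=\psi$ must be the action maps $DX\to EX$ extending $\psi_X$.
So we define $\psi^\sharp$ in this way, and check that it is a morphism. It
commutes with $\dd$ by definition, and each remaining equation holds after
precomposition with $\zeta$.

Naturality, and preservation of $\ee$ and $\Delta$, compare action maps into
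$f^*EY$, $I$ and $EX\boxtimes EX$. Preservation of $\ve$ then follows from
Lemma~\ref{lem:counit}. For $\delta$, we must compare $\delta\circ\psi^\sharp$
with $\psi^\sharp_{EX}\circ D\psi^\sharp_X\circ\delta$. Both are action maps into
$\tilde E(EX)$: the first by Lemma~\ref{lem:lift}(iii) for $E$, and the second by
Lemma~\ref{lem:lift}(i).
\end{proof}

We will need the following consequence, which is remarked in~\cite[\S6.7]{GL}
under the hypotheses of that paper.

\begin{Cor}\label{cor:monadic}
If $\C$ has free commuting actions and biproducts up to retract,
then~\eqref{eq:U} is monadic. In particular it creates limits.
\end{Cor}

\begin{proof}
We apply Beck's theorem. Let $f,g\colon E_1\to E_2$ be differential morphisms
with a split coequaliser $q\colon E_2\to Q$ in $\cat{CoalgMod}(\C)$. Then
$q_X\otimes X$ is the coequaliser of $f_X\otimes X$ and $g_X\otimes X$. So there
is a unique natural $\dd$ on $Q$ with which $q$ commutes. The five rules for $Q$
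hold after precomposition with the split epimorphism $q_X\otimes X$ or
$q_X\otimes X\otimes X$, and so they hold. For the same reason, a morphism out of
$Q$ commutes with $\dd$ whenever its composite with $q$ does. So $q$ is a
coequaliser in $\cat{DiffMod}(\C)$.
\end{proof}

\section{Preservation of monoidality}\label{sec:iff}

We now determine when $\oc\mapsto\oc^\partial$ restricts to a left adjoint
of~\eqref{eq:Um}. The first proposition extends~\cite[\S7]{GL}. Since we may not have
Seely maps, we argue with bialgebras.

\begin{Prop}\label{prop:suff}
Let $\C$ have algebraically-free commutative monoids and biproducts up to
retract. If $\oc$ is monoidal, then so is $D=\oc^\partial$.
\end{Prop}

\begin{proof}
We may take $DX=\oc X\otimes SX$ and $Df=\oc f\otimes Sf$. Give $DX$ the tensor
product monoid structure. This is commutative and natural, it
satisfies~\eqref{eq:nabla}, and $\zeta$ is a monoid map. We check the equations
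of Proposition~\ref{prop:known}(iv). Each holds after precomposition with the
relevant tensor power of $\zeta$. This already proves the equations with
domain $I$.

The maps $D0$ and $\uu\ee$ are action maps $DX\to0^*DY$, so are equal. By the
product rule and~\eqref{eq:nabla}, $\nabla(Df\otimes Dg)\Delta$ is an action map
$DX\to(f+g)^*DY$, so equals $D(f+g)$.

For every $A$, the action $A\otimes DX$ is free on $A\otimes\oc X$. Using this in
each variable in turn, we see that a map from $DX\otimes DX$ to a commuting action,
which is an action map in each variable separately, is determined by its
composite with $\zeta\otimes\zeta$. This proves the bialgebra laws
$\ee(pq)=\ee(p)\ee(q)$ and $\Delta(pq)=p_1q_1\otimes p_2q_2$, whose sides are such
maps into $I$ and $DX\boxtimes DX$.

Finally, let $g$ be either $\ve\nabla$ or $\ve\otimes\ee+\ee\otimes\ve$. In both
cases
\[
 g((p\cdot x)\otimes q)=\ee(p)\ee(q)\,x=g(p\otimes(q\cdot x)).
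\]
So $\iota_0(\ee\otimes\ee)+\iota_1g$ is an action map into $B_X$ in each
variable. Hence the two choices of $g$ agree.
\end{proof}

For the converse we apply the free construction to a modality which is already
differential.

\begin{Prop}\label{prop:conv}
Let $\C$ have free commuting actions, and let $M$ be a monoidal differential
modality. If $D=M^\partial$ is monoidal, then $\C$ has algebraically-free
commutative monoids.
\end{Prop}

\begin{proof}
By Lemma~\ref{lem:nec}, $\C$ has biproducts up to retract, so that $D$ exists.
Fix $X$ and $A$, and let $Z$ be a biproduct up to retract of $X$ and $A$. For
$N=M$ or $N=D$, define
\[
 \chi_N=(N\pi_0\otimes N\pi_1)\Delta\colon NZ\to NX\otimes NA
 \quad\text{and}\quad
 \chi_N^*=\nabla(N\iota_0\otimes N\iota_1).
\]
The bialgebra law and the equation $N0=\uu\ee$ give $\chi_N\chi_N^*=1$.

Give $A$ the zero $A$-action, and let $t\colon DA\to A$ be the action map which
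extends $\ve\colon MA\to A$. Thus $t\dd=0$ and $t\zeta=\ve$. Let $\eta$ be the
codereliction of $M$, so that $t\zeta\eta=1$. Define
\begin{align*}
 \alpha&=(1\otimes t)\chi_D\colon DZ\to DX\otimes A, &
 \beta&=\chi_D^*(1\otimes\zeta\eta)\colon DX\otimes A\to DZ,\\
 \alpha_0&=(1\otimes\ve)\chi_M\colon MZ\to MX\otimes A, &
 \beta_0&=\chi_M^*(1\otimes\eta)\colon MX\otimes A\to MZ.
\end{align*}
Then $\alpha\beta=1$ and $\alpha_0\beta_0=1$. Since $\zeta$ preserves $\Delta$
and $\nabla$, we have $\alpha\zeta=(\zeta\otimes A)\alpha_0$ and
$\beta(\zeta\otimes A)=\zeta\beta_0$. By the product rule and $t\dd=0$, the map
$\alpha$ is a map of $Z$-actions $DZ\to\pi_0^*(DX\otimes A)$.
By~\eqref{eq:nabla} for $D$, the map $\beta$ is a map of $X$-actions
$DX\otimes A\to\iota_0^*DZ$.

We claim that $\zeta\otimes A$ exhibits $DX\otimes A$ as the free commuting
$X$-action on $MX\otimes A$. Let $B$ be a commuting $X$-action and let
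$f\colon MX\otimes A\to B$. Let $g\colon DZ\to\pi_0^*B$ be the map of $Z$-actions
with $g\zeta=f\alpha_0$. Since $\pi_0\iota_0=1$, the composite $g\beta$ is a map
of $X$-actions, and $g\beta(\zeta\otimes A)=f\alpha_0\beta_0=f$. If $h$ is any map
of $X$-actions with $h(\zeta\otimes A)=f$, then $h\alpha$ is a map of $Z$-actions
with $h\alpha\zeta=f\alpha_0$. So $h\alpha=g$, and $h=h\alpha\beta=g\beta$. This
proves the claim.

Now consider the comparison map $F_X(C\otimes A)\to F_X(C)\otimes A$, which is
natural in $C$. The claim says that it is invertible for $C=MX$. Since
$\ee\uu=1$, the object $I$ is a retract of $MX$, and so the comparison is
invertible for $C=I$. Thus $SX=F_X(I)$ has the property that $A\otimes SX$ is
free on $A$ for all $A$.
\end{proof}

\begin{Thm}\label{thm:iff}
Let $\C$ have free commuting actions and at least one monoidal coalgebra
modality.
\begin{enumerate}[(i)]
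\item The functor~\eqref{eq:U} has a left adjoint if and only if $\C$ has
biproducts up to retract.
\item In that case, the left adjoint preserves monoidality if and only if $\C$
has algebraically-free commutative monoids.
\item If $\C$ has algebraically-free commutative monoids, then~\eqref{eq:Um} has
a left adjoint if and only if $\C$ has biproducts up to retract.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\oc$ be a monoidal coalgebra modality. In (i) and (iii), ``only if'' is
Lemma~\ref{lem:nec} applied to the unit of the adjunction at $\oc$. In (i),
``if'' is Theorem~\ref{thm:free}. In (ii), ``if'' is Proposition~\ref{prop:suff},
and ``only if'' is Proposition~\ref{prop:conv} with $M=\oc^\partial$. Finally,
``if'' in (iii) follows from (i) and (ii), since the monoidal modalities form full
subcategories.
\end{proof}

\section{The free monoidal differential modality}\label{sec:mon}

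In this section $\V=\C^\op$ is locally presentable with accessible tensor
product. Then $\C$ has finite biproducts, and by Proposition~\ref{prop:exist} it
has free commuting actions. So the results of Section~\ref{sec:free} apply.

\subsection{The dual setting}

We work in $\V$, and write $\bA$, $\bD$ and $\bM$ for the opposites of
$\cat{CoalgMod}(\C)$, $\cat{DiffMod}(\C)$ and $\cat{MonDiffMod}(\C)$. An object of
$\bA$, called an \emph{algebra modality}, is a monad $T$ on $\V$ with a natural
commutative monoid structure on each $TX$, preserved by the monad multiplication
$\mu$. An object of $\bD$ also has maps $\dd\colon TX\to TX\otimes X$. The full
subcategory $\bM\subseteq\bD$ consists of the objects which are \emph{Seely},
meaning that $I\to T0$ and $TX\otimes TY\to T(X\oplus Y)$ are invertible.

We want a right adjoint to the inclusion $\bM\to\bD$. We first find one among
modalities of a given accessibility rank, and then show that the answers for
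different ranks agree. This avoids any accessibility assumption on the modalities
themselves.

From now on $\kappa$ and $\lambda$ range over regular cardinals so large that
$\V$ is locally presentable, and $\otimes$ is accessible, of that rank. Write
$\V_\kappa$ for the full subcategory of $\kappa$-presentable objects. Write
$\bD_\kappa$ and $\bM_\kappa$ for the full subcategories of modalities which
preserve $\kappa$-filtered colimits. Recall that a functor $G$ which preserves
$\kappa$-filtered colimits is the left Kan extension of its restriction to
$\V_\kappa$. So natural transformations from $G$ to \emph{any} functor correspond
to natural transformations between the restrictions.

\subsection{Truncation}

For an endofunctor $T$, let $T_\kappa$ be the left Kan extension of its restriction
to $\V_\kappa$. This preserves $\kappa$-filtered colimits, and the canonical map
$c\colon T_\kappa\to T$ is invertible on $\V_\kappa$.

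\begin{Lemma}\label{lem:trunc}
If $T\in\bD$, then $T_\kappa$ has a unique structure making $c$ a morphism of
$\bD$, and $c$ is a coreflection of $T$ into $\bD_\kappa$. If $T$ is Seely, then
so is $T_\kappa$.
\end{Lemma}

\begin{proof}
Every structure map of an object of $\bD$ is a natural transformation
$G(T)\to H(T)$, and every axiom is an equation between two such. Here $G(T)$ is
built from $T$, the identity functor and $I$ by composition and tensor product.
The important point is that $H(T)(X)$ is always a tensor product of copies of
$TX$ and $X$, with no iterate of $T$. (Dually, no structure map or axiom in
Section~\ref{sec:mod} for a differential modality has $\oc\oc X$ in its domain.)
It follows that $G(T_\kappa)$ preserves $\kappa$-filtered colimits, and that
$H(c)$ is invertible on $\V_\kappa$.

So each structure map lifts uniquely along $c$ to $T_\kappa$. The two sides of
each axiom for $T_\kappa$ agree after composition with $H(c)$. Hence they agree on
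$\V_\kappa$, and so everywhere. If $T'\in\bD_\kappa$, then a morphism $T'\to T$
factors through $c$ by a unique natural transformation, and the same reasoning
shows that this commutes with the structure maps.

If $T$ is Seely, then the Seely maps of $T_\kappa$ are invertible on $\V_\kappa$,
which is closed under finite coproducts. Their domains and codomains preserve
$\kappa$-filtered colimits, so they are invertible everywhere.
\end{proof}

\subsection{Modalities of bounded rank}

\begin{Lemma}\label{lem:colim}
The category $\bM_\kappa$ has small colimits, and the inclusion
$\bM_\kappa\to\bD$ preserves them.
\end{Lemma}

\begin{proof}
Let $(T_i)$ be a small diagram in $\bM_\kappa$. By the dual of
Proposition~\ref{prop:known}(i), each $T_i$-algebra is a commutative monoid. Let
$\E$ be the category of commutative monoids in $\V$ equipped with a $T_i$-algebra
structure for each $i$. We require that each of these induce the given monoid
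structure, and that they be compatible with the maps in the diagram.

By (P1), $\E$ is accessible. The forgetful functor $\E\to\V$ strictly creates
limits, $\kappa$-filtered colimits, and coequalisers of pairs which split in $\V$.
By (P2), (P3) and Beck's theorem it is strictly monadic, for a monad $T$ which
preserves $\kappa$-filtered colimits. The forgetful functor from $\E$ to
commutative monoids makes $T$ an algebra modality.

For $T'\in\bA$, a morphism $T\to T'$ is the same as a functor from $T'$-algebras to
$\E$ over commutative monoids. This is the same as a cocone from $(T_i)$ to $T'$.
So $T$ is the colimit in $\bA$. By Corollary~\ref{cor:monadic}, $\bD\to\bA$
creates colimits, so $T$ carries a map $\dd$ making it the colimit in $\bD$.

It remains to show that $T$ is Seely. Let $A$ and $B$ be $T_i$-algebras. By the
dual of Proposition~\ref{prop:known}(ii), there is a $T_i$-algebra structure on the
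monoid $A\otimes B$ which makes it the coproduct of $A$ and $B$. It is the only
structure which induces the monoid structure and makes both coprojections
homomorphisms. Indeed, the comparison map from the coproduct to any other such
structure is a monoid map commuting with the coprojections, so is the identity.
Likewise the monoid $I$ has just one $T_i$-algebra structure, and with this it is
initial.

By uniqueness, these structures are compatible with the maps in the diagram. So
$\E$ has finite coproducts, computed as in commutative monoids. The free functor
$\V\to\E$ preserves coproducts, and so the Seely maps of $T$ are invertible.
\end{proof}

\begin{Prop}\label{prop:rank}
For each $E\in\bD$ there is a morphism $R^\kappa\to E$, with
$R^\kappa\in\bM_\kappa$, through which every morphism from an object of
$\bM_\kappa$ to $E$ factors uniquely.
\end{Prop}

\begin{proof}
The category $\mathcal F$ of endofunctors of $\V$ which preserve $\kappa$-filtered
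colimits is equivalent to $[\V_\kappa,\V]$, so is locally presentable. Composition
and pointwise tensor product in $\mathcal F$ preserve $\kappa$-filtered colimits.
So the functors $G,H\colon\mathcal F\to\mathcal F$ in the proof of
Lemma~\ref{lem:trunc} are accessible, and $\bD_\kappa$ is built from $\mathcal F$
by inserters and equifiers. We get $\bM_\kappa$ by inserting, in $\V$ and in
$[\V_\kappa\times\V_\kappa,\V]$, maps opposite to the Seely maps, and then
imposing the equations for inverses. So $\bM_\kappa$ is accessible by (P1), and is
locally presentable by Lemma~\ref{lem:colim} and (P2).

The functor $\bD(-,E)$ on $\bM_\kappa^\op$ takes values in small sets, since a
morphism is determined on $\V_\kappa$. It preserves limits by
Lemma~\ref{lem:colim}. So it is representable by (P3).
\end{proof}

\subsection{Removing the bound}

Call a chain $(T^\kappa)$ in $\bM$ \emph{stationary} if, for each $X$, the maps
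$T^\kappa X\to T^\lambda X$ are invertible for all sufficiently large
$\kappa\le\lambda$. Such a chain has a pointwise colimit $T$. At given arguments,
any structure map, axiom, Seely map or condition on a morphism involves the values
of $T$ at only finitely many objects. At those objects, $T^\kappa\to T$ is
invertible for large $\kappa$. It follows that $T$ is an object of $\bM$ in a
unique way making the coprojections morphisms, and that it is the colimit of the
chain in $\bD$. For example, each $T\in\bM$ is the colimit of the stationary chain
of its truncations $T_\kappa$.

\begin{Thm}\label{thm:mon}
Let $\C^\op$ be locally presentable with accessible tensor product. Then the
inclusion $\cat{MonDiffMod}(\C)\to\cat{DiffMod}(\C)$ has a left adjoint.
Consequently every coalgebra modality generates a free monoidal differential
modality, the functor~\eqref{eq:Um} has a left adjoint, and there is an initial
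monoidal differential modality.
\end{Thm}

\begin{proof}
Fix $E\in\bD$. For $\kappa\le\lambda$, Proposition~\ref{prop:rank} gives a unique
morphism $R^\kappa\to R^\lambda$ over $E$. By Lemma~\ref{lem:trunc}, the composite
$(R^\lambda)_\kappa\to R^\lambda\to E$ has the universal property of
$R^\kappa\to E$. So $R^\kappa\to R^\lambda$ is invertible on $\V_\kappa$. Thus the
$R^\kappa$ form a stationary chain. Let $R\in\bM$ be its colimit, and let
$R\to E$ be the induced morphism. Each $R^\kappa\to R$ is invertible on
$\V_\kappa$, so identifies $R^\kappa$ with the truncation $R_\kappa$.

Let $T\in\bM$. By Lemma~\ref{lem:trunc} and Proposition~\ref{prop:rank}, the maps
from $\bD(T_\kappa,R^\kappa)$ to $\bD(T_\kappa,R)$ and to $\bD(T_\kappa,E)$ are
bijective. Hence so is $\bD(T_\kappa,R)\to\bD(T_\kappa,E)$. Passing to the limit
over $\kappa$ shows that $\bD(T,R)\to\bD(T,E)$ is bijective. So $R$ is a
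coreflection of $E$ into $\bM$, which is the first assertion.

Composing with the left adjoint of Theorem~\ref{thm:free} gives a left adjoint to
$\cat{MonDiffMod}(\C)\to\cat{CoalgMod}(\C)$. Its restriction to the full
subcategory $\cat{MonCoalgMod}(\C)$ is left adjoint to~\eqref{eq:Um}. Its value at
the initial coalgebra modality, which is constant at $0$, is initial.
\end{proof}

Together with the cocomplete closed case of~\cite{GL}, this shows that
both~\eqref{eq:U} and~\eqref{eq:Um} have left adjoints whenever either $\C$ or
$\C^\op$ is locally presentable and monoidal closed. In particular they do so for
$\C=(k\text{-}\cat{Mod})^\op$, for every commutative rig $k$.

\section{Examples}\label{sec:ex}

\subsection{Vector spaces}\label{sec:vect}

Let $k$ be a field and let $\V$ be the category of $k$-vector spaces. We keep the
dual language of Section~\ref{sec:mon}, using the same letters for the reversed
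structure maps. The product rule now says that $\dd\colon TX\to TX\otimes X$ is a
derivation. The chain rule says that, if $F\in TTX$ and
$\dd F=\sum_jF_j\otimes g_j$, then $\dd\mu(F)=\sum_j\mu(F_j)\,\dd g_j$.

Let $\Gamma^nX\subseteq X^{\otimes n}$ be the space of symmetric tensors, and let
$\Gamma X=\bigoplus_n\Gamma^nX$ with the shuffle product. For a vector space $A$,
put
\[
 A[[X]]=\bigcup_{X'}\ \prod_{n\ge0}A\otimes\Gamma^nX',
\]
where $X'$ runs over the finite-dimensional subspaces of $X$. The inclusions
$\Gamma^{n+1}X'\subseteq\Gamma^nX'\otimes X'$ define a commuting coaction
$(f_n)\mapsto(f_{n+1})$ on $A[[X]]$.

This coaction is cofree on $A$, with counit $f\mapsto f_0$. Indeed, let
$\beta\colon B\to B\otimes X$ be a commuting coaction, with iterates $\beta^n$, and
let $g\colon B\to A$. The only possible lift of $g$ is
$b\mapsto((g\otimes1)\beta^nb)_n$. If $\beta b\in B\otimes X'$, then
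$\beta^nb\in B\otimes\Gamma^nX'$ by symmetry. So this formula does take values in
$A[[X]]$, and it gives a map of coactions.

By Theorem~\ref{thm:free}, the cofree differential modality on an algebra modality
$T$ is therefore
\[
 T^\partial X=(TX)[[X]].
\]
By the iterated product rule, it is multiplied as a completion of the algebra
$TX\otimes\Gamma X$. In characteristic zero this gives
$T^\partial(k^n)=T(k^n)[[t_1,\dots,t_n]]$. For the $C^\infty$-ring modality, for
example, we get $C^\infty(\mathbb R^n)[[t_1,\dots,t_n]]$.

The symmetric algebra modality $\Sym$ is Seely, but $\Sym^\partial$ is not. To see
this, let $\gamma_n$ be the standard basis vector of $\Gamma^nk$. The element
$\sum_n\gamma_n\otimes\gamma_n$ of $\Sym^\partial(k\oplus k)$ has infinite rank, so
does not come from $\Sym^\partial k\otimes\Sym^\partial k$. By
Theorem~\ref{thm:iff}(ii), $\V^\op$ does not have algebraically-free commutative
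monoids, whatever the field. The monoidal completion is described as follows.

\begin{Prop}\label{prop:vect}
Let $k$ be an infinite field and let $T$ be a Seely algebra modality on $k$-vector
spaces. The cofree Seely differential modality on $T$ is the submodality
\[
 NX=TX\otimes\Gamma X\subseteq T^\partial X
\]
of elements which are killed by some iterate of $\dd$.
\end{Prop}

\begin{proof}
Each $NX$ is a subalgebra, naturally in $X$. It contains the image of the monad
unit, by the linear and constant rules. Also, $f\in NX$ if and only if
$\dd f\in NX\otimes X$.

For $F\in N(NX)$, let $\bar F\in T^\partial X$ be the result of mapping $F$ into
$T^\partial T^\partial X$ and applying $\mu$. We show that $\bar F\in NX$, by
induction on an $r$ with $\dd^rF=0$. The case $r=0$ is trivial. For $r>0$, write
$\dd F=\sum_jF_j\otimes g_j$ with the $g_j\in NX$ linearly independent. Then
$\dd^{r-1}F_j=0$, so that $\bar F_j\in NX$. The chain rule gives
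$\dd\bar F=\sum_j\bar F_j\,\dd g_j\in NX\otimes X$, and so $\bar F\in NX$.

Thus $N$ is a differential submodality of $T^\partial$. It is Seely, because $T$ is
Seely, $\Gamma0=k$, and the shuffle product gives an isomorphism
$\Gamma X\otimes\Gamma Y\cong\Gamma(X\oplus Y)$.

It remains to show that every differential morphism from a Seely $M$ to
$T^\partial$ lands in $N$. For this it is enough that each element of $MX$ be killed
by some $\dd^n$. Let $f\in MX$ and $a\in k$. By naturality and the unit law for
$m\colon M(k\otimes X)\to Mk\otimes MX$, we have
\[
 M(a1_X)f=\bigl(m_I\circ M(a1_k)\otimes1\bigr)(mf).
\]
Since $mf$ is a finite sum of tensors, the vectors $M(a1_X)f$ span a
finite-dimensional space. So the functions $a\mapsto\ell(M(a1_X)f)$, for linear
functionals $\ell$, form a finite-dimensional space $W$.

The maps $\tau_n=(\uu\otimes1)\dd^n\colon MX\to X^{\otimes n}$ are natural, so
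$\tau_n(M(a1_X)f)=a^n\tau_n(f)$. Hence $W$ contains the function $a\mapsto a^n$
whenever $\tau_n(f)\ne0$. As $k$ is infinite, these functions are linearly
independent. So $\tau_n(f)=0$ for all large $n$.

Finally, the dual of~\eqref{eq:nabla} gives
$(\nabla\otimes1)\dd^n=(1\otimes\dd^n)\nabla$, and so
$\dd^n=(1\otimes\tau_n)\nabla$. Since $\nabla f$ is a finite sum of tensors, the
previous paragraph shows that $\dd^nf=0$ for large $n$.
\end{proof}

\subsection{Categories without biproducts}

Let $k$ be an infinite field. The vector spaces whose dimension is $0$, $1$ or
infinite are closed under $\otimes$ and $\Sym$. They form a category with
algebraically-free commutative monoids and biproducts up to retract, but with no
biproduct $k\oplus k$. So the biproduct hypothesis of~\cite{GL} can be strictly
weakened. However, it cannot be deleted.

\begin{Prop}
There is a category with algebraically-free commutative monoids for which
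neither~\eqref{eq:U} nor~\eqref{eq:Um} has a left adjoint.
\end{Prop}

\begin{proof}
Take as objects the pairs $(V,i)$, where $V$ is a vector space and $i\in\{0,1\}$.
The maps $(V,i)\to(W,j)$ are all linear maps if $i\ge j$, and only the zero map
if $i<j$. Put $(V,i)\otimes(W,j)=(V\otimes W,\max(i,j))$, with unit $(k,0)$. This
is a $k$-linear symmetric monoidal category.

A commuting $(V,i)$-action on $(W,j)$ is just a commuting $V$-action on $W$. It
follows that $(A,l)\otimes(\Sym V,0)$ is the free commuting $(V,i)$-action on
$(A,l)$. For targets $(W,j)$ with $l\ge j$ this is the usual universal property,
and for $l<j$ both hom-sets are zero. So algebraically-free commutative monoids
exist.

The functor sending a set $J$ to $(\bigoplus_Jk,0)$ is strong monoidal and is left
adjoint to $\C(I,-)$. So there is a monoidal coalgebra modality, by
Proposition~\ref{prop:known}(v). But $(k,0)$ and $(k,1)$ have no biproduct up to
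retract $(W,j)$, since $\iota_0\ne0$ forces $j=0$ while $\pi_1\ne0$ forces $j=1$.
Now apply Theorem~\ref{thm:iff}.
\end{proof}

\subsection{Countable vector spaces}

Our next example shows that free commutative monoids do not suffice for the
non-monoidal theorem.

\begin{Prop}\label{prop:count}
Let $\C$ be the opposite of the category of countable $\Q$-vector spaces. Then $\C$
has finite biproducts and free commutative monoids, but there is no free
differential modality on the coalgebra modality $\Sym$.
\end{Prop}

\begin{proof}
Biproducts are clear. Let $X$ be countable, and let $C$ be the cofree cocommutative
coalgebra on $X$ among all $\Q$-vector spaces. By the fundamental theorem of
coalgebras~\cite{Sweedler}, $C$ is the union of its finite-dimensional
subcoalgebras $C'$. Each inclusion $C'\to C$ is determined by a linear map
$C'\to X$. Up to isomorphism there are only countably many finite-dimensional
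coalgebras equipped with a linear map to $X$. So $C$ is countable, and $\C$ has
free commutative monoids.

Let $E=\Sym^\partial$, formed on all $\Q$-vector spaces, and fix
$f\in E(\Q)=\Q[x][[t]]$. Let $G_n\subseteq E(\Q^n)$, for $n\ge0$, be the smallest
family of subalgebras such that:
\begin{itemize}
\item $f\in G_1$, and $G_n$ contains the image of the unit $\Q^n\to E(\Q^n)$;
\item $\dd G_n\subseteq G_n\otimes\Q^n$;
\item $\mu(E(h)g)\in G_n$ whenever $g\in G_r$ and $h\colon\Q^r\to E(\Q^n)$ is a
linear map with image in $G_n$.
\end{itemize}
This family is the closure of a countable set under countably many finitary
operations, so each $G_n$ is countable.

For any $X$, let $GX\subseteq EX$ be the union of the sets $E(l)G_n$, over all $n$
and all linear maps $l\colon\Q^n\to X$. By the first and third conditions, the
$G_n$ are preserved by linear maps between the spaces $\Q^n$. So this union is
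directed. Hence $GX$ is a subalgebra, natural in $X$, which contains the image of
the unit and is closed under $\dd$. Any linear map $h\colon\Q^r\to GX$ can be
written as $E(l)h'$, where $h'\colon\Q^r\to G_n$. For $g\in G_r$ we then have
$\mu(E(h)g)=E(l)\mu(E(h')g)\in GX$. So $G$ is a differential submodality of $E$.
It takes countable spaces to countable spaces, and $f\in G(\Q)$.

Suppose that $R\to\Sym$ were a cofree differential modality on countable spaces.
The map $R(\Q)\to\Sym(\Q)$ lifts to a map of coactions
$\theta\colon R(\Q)\to E(\Q)$. For each $f$, the composite $G\to E\to\Sym$ lifts to
a differential morphism $G\to R$. By cofreeness of the coaction $E(\Q)$, the
composite $G(\Q)\to R(\Q)\to E(\Q)$ is the inclusion. So $f$ is in the image of
$\theta$. Thus the countable set $R(\Q)$ maps onto $\Q[x][[t]]$, which is
impossible.
\end{proof}

\subsection{Stone spaces and relations}

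Our last example deals with the monoidal theorem. Let $V$ be the Vietoris monad on
the category $\cat{Stone}$ of Stone spaces, so that $VA$ is the space of closed
subsets of $A$. Its Kleisli category $\C$ is the category of Stone spaces and
Boolean relations; see~\cite{HN}. It is $\mathbb N$-linear under union of
relations, with biproducts given by disjoint union. It is symmetric monoidal under
the cartesian product of spaces and relations. Maps $A\to I$ are clopen subsets of
$A$, and maps $I\to A$ are closed subsets. The scalars are $0$ and $1$, with
$1+1=1$.

\begin{Prop}\label{prop:stone}
This category $\C$ has finite biproducts, free commutative monoids, free commuting
actions and a monoidal coalgebra modality. It has no monoidal differential
modality. So~\eqref{eq:U} has a left adjoint, but~\eqref{eq:Um} does not.
\end{Prop}

\begin{proof}
The functor $J\colon\cat{Stone}\to\C$ is the identity on objects, is strong
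monoidal, and has right adjoint $V$. By Proposition~\ref{prop:known}(v) we obtain a
monoidal coalgebra modality.

The opposite of $\cat{Stone}$ is the category of Boolean algebras, which is locally
presentable with accessible coproduct. So by Proposition~\ref{prop:exist}, the
cartesian category $\cat{Stone}$ has free commutative monoids and free commuting
actions. The monoidal adjunction $J\dashv V$ lifts to commutative monoids. It also
lifts to an adjunction between commuting $X$-actions and commuting $JX$-actions:
the action on $VB$ is the transpose of $JVB\otimes JX\to B\otimes JX\to B$. So $J$
preserves both kinds of free object, and $\C$ has them too.

Now suppose that $\oc$ is a monoidal differential modality, and put $A=\oc I$. We
regard $\dd$ as a map $A\to A$. Define
\[
 p_i=\dd^i\uu\colon I\to A\qquad\text{and}\qquad
 x_i=\ve^{\otimes i}\Delta^{(i)}\colon A\to I,
\]
where $\Delta^{(i)}\colon A\to A^{\otimes i}$ is the iterated comultiplication and
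$x_0=\ee$. The constant, product and linear rules give $x_0\dd=0$ and
$x_i\dd=i\,x_{i-1}$ for $i>0$. Also $x_0\uu=1$, and $x_i\uu=0$ for $i>0$. Since
$i!=1$ among our scalars, we conclude that
\begin{equation}\label{eq:dual}
 x_ip_j=1\ \text{ if }i=j,\qquad x_ip_j=0\ \text{ if }i\ne j.
\end{equation}
In particular the $x_i$ are distinct, and the $p_i$ are non-empty.

The map $m\colon A\otimes A\to A$ satisfies
\[
 m(\uu\otimes A)=\uu\ee\qquad\text{and}\qquad
 m(pq\otimes r)=m(p\otimes r_1)\,m(q\otimes r_2).
\]
Indeed, in each equation both sides are $\oc$-coalgebra maps into the cofree
coalgebra $A$, and they have the same composite with $\ve$.
By~\eqref{eq:coder}, we also have $p_{i+1}=\nabla(p_i\otimes\eta)$ and
$m(\eta\otimes A)=\eta\ve$. By induction, then,
\[
 m(p_i\otimes A)=p_i\circ x_i\qquad\text{for all }i.
\]

Let $w\colon A\to I$ be the clopen subset consisting of the whole of $A$. Then
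$wp_i=1$, so that $wm(p_i\otimes A)=x_i$. But $wm$ is a clopen subset of
$A\times A$. By compactness it is a finite union of clopen rectangles, say
$wm=\sum_lU_l\otimes U_l'$. Hence
\[
 x_i=\sum_l(U_lp_i)\,U'_l,
\]
where each coefficient $U_lp_i$ is $0$ or $1$. So there are only finitely many
different $x_i$, contradicting~\eqref{eq:dual}.

Thus~\eqref{eq:Um} is a functor from the empty category to a non-empty one, and has
no left adjoint. On the other hand, \eqref{eq:U} has one by Theorem~\ref{thm:free}.
\end{proof}

\end{document}
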